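\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\title[Crystals of highest weight categorifications]{Crystals of highest weight $\mathfrak{sl}_2$-categorifications:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\GL}{\operatorname{GL}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\begin{abstract}
We give a short proof of Losev's theorem that the crystal on the simple objects of a highest weight
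$\slt$-categorification is computed by the signature rule. The original proof rests on a vanishing theorem
for higher Ext groups. Ours replaces it by the fact that $\sum_i\partial/\partial x_i$ annihilates $x_i-x_j$.
It requires no theory of canonical bases and no finiteness assumptions on blocks.
\end{abstract}
\maketitle

\section{Introduction}
Chuang and Rouquier showed in \cite{CR} that the simple objects of an $\slt$-categorification form a crystal.
When the category is highest weight, the simples come with labels, such as dominant weights or multipartitions,
and one wants to know what the crystal operators do to a given label. For rational representations of $\GL_n$,
\cite{Kl}, and for parabolic categories $\mathcal{O}$ of type $A$, \cite{BK}, the answer is the signature rule:
one attaches a word in $+$ and $-$ to the label, cancels pairs $-+$, and changes one of the remaining letters.

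Losev axiomatized this situation and proved that the signature rule holds in every highest weight
$\slt$-categorification, \cite[Theorem 5.1]{L}. This applies, in particular, to the categories $\mathcal{O}$ of
cyclotomic rational Cherednik algebras. His proof establishes the vanishing of a range of Ext groups between standard
and simple objects and then recovers the crystal by a double induction. A version for tensor products
of irreducible categorifications, where all blocks are finite, is due to Losev and Webster, \cite[Theorem 7.2]{LW}.

Another approach to identifying labels is to compare bases of a Grothendieck group. Ariki used canonical bases in this way
for cyclotomic Hecke algebras, \cite{A}. The work closest to ours is that of Dudas, Varagnolo and Vasserot.
They consider an integrable module with finite dimensional weight spaces and two bases of it that are perfect in the sense of \cite{BeK},
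and show that a unitriangular bijection between the bases is a crystal isomorphism, \cite[Proposition 1.14]{DVV}.
To apply this one needs a second perfect basis with a known crystal and known triangularity, which is supplied by the theory of
dual canonical bases. This method does not give Losev's theorem in full: under his axioms the standard classes need not span the
Grothendieck group, and the numerical axioms alone do not imply the conclusion, see Example \ref{Ex:counter}.

The purpose of this note is to prove the full theorem by a direct and elementary argument. To a word $t$ we attach a product of linear forms,
with a factor $x_i-x_j$ for each cancelled pair and a factor $x_l$ for each remaining $-$, and we read it as a combination
of standard classes. Differentiating it, we find that the true crystal differs from the signature rule by a permutation of
the words, and that this permutation increases the $c$-function on each word it moves. As the set of words is finite, it moves none.
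The only result on categorifications that we use is \cite[Proposition 5.20]{CR}, which is already needed to define the crystal.

Several ingredients have appeared before, although we prove all that we need about them. Our products are, up to conventions, the Frenkel--Khovanov dual canonical basis of
$(\Q^2)^{\otimes n}$ at $q=1$, see \cite{FK} and \cite[Theorem 3]{BD}. The idea of playing triangularity against perfectness is that of
\cite{A},\cite{DVV}, and a similar permutation argument occurs in \cite[Lemma 2.1]{B}.
Lemma \ref{Lem:top} is a standard property of perfect bases, and Lemma \ref{Lem:closed} is an easy preliminary observation from \cite{L}.

The note is organized as follows. Sections \ref{S_cat} and \ref{S_hw} contain the definitions. The theorem is stated and proved
in Section \ref{S_crystal}, which ends with comments on the hypotheses.

\section{$\slt$-categorifications}\label{S_cat}
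\subsection{Crystals}
By a {\it crystal} we mean a set $C$ with maps $\te,\tf:C\to C\sqcup\{0\}$ such that
\begin{equation}\label{eq:inverse}
\te b=b'\iff \tf b'=b\qquad (b,b'\in C)
\end{equation}
and such that $h_+(b):=\max\{k\mid \te^kb\neq 0\}$ and $h_-(b):=\max\{k\mid \tf^kb\neq 0\}$ are finite. We put $\wt:=h_--h_+$.
This is equivalent to the definition in \cite[2.4]{L}. A subcrystal is a subset that, together with $0$, is stable under $\te,\tf$.
An isomorphism is a bijection commuting with $\te,\tf$; it automatically preserves $h_\pm$ and $\wt$.

\begin{Ex}[The signature rule]\label{Ex:words}
In a word $t\in\{+,-\}^n$, read $-$ as an opening bracket and $+$ as a closing one, and match the brackets as usual.
That is, as long as possible, match two unmatched positions $i<j$ with $t_i=-$, $t_j=+$ and no unmatched position between them.
Let $M(t)$ be the resulting set of pairs $(i,j)$, and let $U(t)$ be the set of unmatched positions carrying a $-$.
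The unmatched letters spell $+\cdots+-\cdots-$. The operator $\te$ flips the last unmatched $+$, and $\tf$ flips the first unmatched $-$.
The result is $0$ if there is no such letter.

After either flip the same matching steps can be made, and they again leave a word of the form $+\cdots+-\cdots-$.
So $M(t)$ is unchanged. Hence $\{+,-\}^n$ is a crystal with $h_-(t)=|U(t)|$, and the word
$$t^\circ:=\tf^{\,h_-(t)}t$$
satisfies $M(t^\circ)=M(t)$, $U(t^\circ)=\varnothing$.
\end{Ex}

\subsection{The crystal of a categorification}
Let $\K$ be a field and $\Cat$ an $\slt$-categorification over $\K$ in the sense of \cite[5.2]{CR}. Thus $\Cat$ is an abelian category
whose objects have finite length, and it carries biadjoint exact endofunctors $E,F$. They induce operators $e,f$ on
$[\Cat]:=\Q\otimes_\Z K_0(\Cat)$ that define a locally finite $\slt$-action, for which the simple classes are weight vectors.
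The definition also includes affine Hecke algebra actions on the powers of $E$. These enter our argument only through the following result.

\begin{Prop}[{\cite[Proposition 5.20]{CR}}]\label{Prop:CR}
Let $S$ denote a simple object of $\Cat$.
\begin{enumerate}
\item The heads $\te S$ of $ES$ and $\tf S$ of $FS$ are simple or zero. The maps $\te,\tf$ make the set of isomorphism classes
of simples into a crystal, in which $h_+(S)=\max\{k\mid E^kS\neq 0\}$ and $h_-(S)=\max\{k\mid F^kS\neq 0\}$.
\item For $m=h_-(S)$, all composition factors of $F^mS$ are isomorphic.
\end{enumerate}
\end{Prop}

As $F$ is exact, $\tf^mS$ is a quotient of $F^mS$. So (2) says that
\begin{equation}\label{eq:top}
f^m[S]\in \Z_{>0}\,[\tf^mS]\quad\text{for } m=h_-(S).
\end{equation}
We say that $S$ {\it occurs} in $v\in[\Cat]$ if $[S]$ has a nonzero coefficient when $v$ is written in the basis of simple classes.

\section{Highest weight $\slt$-categorifications}\label{S_hw}
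\subsection{Highest weight categories}
Following \cite[3.1]{L}, a highest weight structure on $\Cat$ consists of a poset $\Lambda$, possibly infinite, and {\it standard} objects
$\Delta(\lambda)$, $\lambda\in\Lambda$, with these properties.
\begin{itemize}
\item[(HW1)] Every endomorphism of $\Delta(\lambda)$ is a scalar.
\item[(HW2)] The heads $L(\lambda)$ of the $\Delta(\lambda)$ form a complete list of simples, without repetitions.
\item[(HW3)] $\Delta(\lambda)$ is the quotient of a projective $P(\lambda)$ by a subobject filtered by $\Delta(\mu)$'s with $\mu>\lambda$.
\item[(HW4)] The multiplicities satisfy $[\Delta(\lambda):L(\mu)]=(P(\mu):\Delta(\lambda))$.
\end{itemize}
The last two conditions give
\begin{equation}\label{eq:triang}
[\Delta(\lambda)]\in [L(\lambda)]+\sum_{\mu<\lambda}\Z\,[L(\mu)].
\end{equation}
In particular, the standard classes are linearly independent, as one sees by looking at a maximal label in a linear relation.

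\subsection{Compatibility conditions}
For $\alpha,\beta\in\mathbb{C}$, the notation $\alpha<\beta$ stands for $\beta-\alpha\in\Z_{>0}$. We write $t^j$ for the word $t$ with its $j$th letter flipped.
Suppose that the categorification $\Cat$ has a highest weight structure. It is a {\it highest weight $\slt$-categorification}, \cite[4.1]{L},
if one can choose a decomposition $\Lambda=\bigsqcup_{a\in\mathfrak{A}}\Lambda_a$, bijections $\sigma_a:\{+,-\}^{n_a}\to\Lambda_a$,
and functions $c:\Lambda\to\mathbb{C}$, $d_a:\{1,\ldots,n_a\}\to\mathbb{C}$ so that the following hold for all $a$ and $t$.
\begin{itemize}
\item[(HWC0)] If $N$ has a filtration by standard objects, then so do $EN$ and $FN$.
\item[(HWC1)] $c(\mu)>c(\lambda)$ whenever $\mu<\lambda$.
\item[(HWC2)] $e[\Delta(\sigma_a(t))]=\sum_{t_j=+}[\Delta(\sigma_a(t^j))]$ and $f[\Delta(\sigma_a(t))]=\sum_{t_j=-}[\Delta(\sigma_a(t^j))]$.
\item[(HWC3)] $c(\sigma_a(t^j))=c(\sigma_a(t))+d_a(j)$ whenever $t_j=+$.
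\item[(HWC4)] $d_a(i)<d_a(j)$ whenever $i<j$.
\end{itemize}

\section{Structure of the crystal}\label{S_crystal}
\subsection{Main result}
\begin{Thm}[Losev]\label{Thm:main}
Let $\Cat$ be a highest weight $\slt$-categorification and $a\in\mathfrak{A}$. Then the simples labelled by $\Lambda_a$ form a subcrystal
of the crystal of $\Cat$, and $t\mapsto L(\sigma_a(t))$ is an isomorphism from the crystal $\{+,-\}^{n_a}$ of Example \ref{Ex:words}
onto this subcrystal.
\end{Thm}

We fix $a$ and put $n:=n_a$. From now on a word is an element of $\{+,-\}^n$, and we drop $\sigma_a$ from the notation, writing
$\Delta(t)$, $L(t)$, $c(t)$. We also set $L(0):=0$.

\subsection{Preliminary lemmas}
\begin{Lem}\label{Lem:closed}
For each word $t$, the object $\te L(t)$ is either zero or $L(s)$ for a word $s$.
\end{Lem}
\begin{proof}
By (HWC0), $E\Delta(t)$ has a filtration by standard objects. By (HWC2) and the linear independence of the standard classes,
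these objects are of the form $\Delta(t^j)$. If $\te L(t)$ is nonzero, it is a simple quotient of $EL(t)$, hence of $E\Delta(t)$,
hence of some $\Delta(t^j)$. So it is $L(t^j)$.
\end{proof}

\begin{Lem}\label{Lem:top}
Let $v\in[\Cat]$ and $k\geqslant 0$ satisfy $f^kv\neq 0$ and $f^{k+1}v=0$. Then each simple occurring in $f^kv$ has the form $\tf^kS$,
where $S$ occurs in $v$ and $h_-(S)=k$.
\end{Lem}
\begin{proof}
Let $m$ be the maximum of $h_-$ on the simples occurring in $v$, and let $S_1,\ldots,S_r$ be those attaining it. The other ones are killed by $F^m$.
By (\ref{eq:top}), $f^mv$ is a combination of the classes $[\tf^mS_i]$ with nonzero coefficients, and these classes are distinct
by (\ref{eq:inverse}). So $f^mv\neq0$. Since $f^{m+1}v=0$, we get $m=k$, and the claim follows.
\end{proof}

\subsection{Products of linear forms}
For a word $t$ set $x^t:=\prod_{t_i=-}x_i\in\Q[x_1,\ldots,x_n]$. Define a linear map $\Phi$ from the span of these square-free monomials to $[\Cat]$
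by $\Phi(x^t):=[\Delta(t)]$. The second formula in (HWC2) says that
$$f\circ\Phi=\Phi\circ\partial,\quad\text{where }\partial:=\frac{\partial}{\partial x_1}+\cdots+\frac{\partial}{\partial x_n}.$$
Put
$$p_t:=\prod_{(i,j)\in M(t)}(x_i-x_j)\prod_{l\in U(t)}x_l,\qquad v_t:=\Phi(p_t).$$
This makes sense because different factors of $p_t$ involve different variables.
For instance, $p_{--+}=x_1(x_2-x_3)$ and $v_{--+}=[\Delta({-}{-}{+})]-[\Delta({-}{+}{-})]$.

\begin{Lem}\label{Lem:vectors}
Let $t$ be a word and $k:=h_-(t)$.
\begin{enumerate}
\item $f^kv_t=k!\,v_{t^\circ}$ and $f^{k+1}v_t=0$.
\item $L(t)$ occurs in $v_t$, and every other $L(\mu)$ occurring in $v_t$ has $c(\mu)>c(t)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) We have $p_t=p_{t^\circ}\prod_{l\in U(t)}x_l$ with $|U(t)|=k$. The derivation $\partial$ kills each $x_i-x_j$, and so it kills $p_{t^\circ}$.
Therefore $\partial^kp_t=k!\,p_{t^\circ}$ and $\partial^{k+1}p_t=0$.

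(2) Expanding the product gives $p_t=x^t+\sum_s\pm x^s$, where each $s$ is obtained from $t$ by swapping the two letters in one or more pairs
$(i,j)\in M(t)$. By (HWC3) and (HWC4), each swap adds $d_a(j)-d_a(i)>0$ to $c$. So $c(s)>c(t)$. Now apply (\ref{eq:triang}) and (HWC1).
\end{proof}

\subsection{Proof of the main theorem}
{\it Step 1.} Let $t$ be a word and $k:=h_-(t)$. By Lemma \ref{Lem:vectors}, $L(t^\circ)$ occurs in $f^kv_t=k!\,v_{t^\circ}$, while $f^{k+1}v_t=0$.
So Lemma \ref{Lem:top} provides a simple $S$ that occurs in $v_t$ and satisfies
\begin{equation}\label{eq:S}
h_-(S)=k,\qquad \tf^kS=L(t^\circ).
\end{equation}
Then $S=\te^kL(t^\circ)$, and Lemma \ref{Lem:closed} shows that $S=L(\pi(t))$ for a unique word $\pi(t)$.

{\it Step 2.} By (\ref{eq:S}), the word $\pi(t)$ determines $k$ and $t^\circ$, and therefore $t=\te^kt^\circ$.
Thus $\pi$ is a permutation of the finite set of words, and
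$$\sum_t\bigl(c(\pi(t))-c(t)\bigr)=0.$$
Since $L(\pi(t))$ occurs in $v_t$, Lemma \ref{Lem:vectors}(2) shows that each summand with $\pi(t)\neq t$ is a positive integer. So $\pi$ is the identity.
In other words, for all $t$,
\begin{equation}\label{eq:strings}
h_-(L(t))=h_-(t),\qquad L(t)=\te^{\,h_-(t)}L(t^\circ).
\end{equation}

{\it Step 3.} If $k=h_-(t)$ is zero, then $\tf t$ and $\tf L(t)$ both vanish. If $k>0$, then (\ref{eq:strings}), applied to $t$ and to $\tf t$, gives
$\tf L(t)=\te^{\,k-1}L(t^\circ)=L(\tf t)$. So $\tf L(t)=L(\tf t)$ for all $t$. By (\ref{eq:inverse}), for words $t,s$ we now have $\te L(t)=L(s)$ if and only if
$\te t=s$. Together with Lemma \ref{Lem:closed}, this gives $\te L(t)=L(\te t)$ for all $t$. Theorem \ref{Thm:main} is proved. \qed

\subsection{Remarks on the hypotheses}
Nothing in this subsection is needed for the proof.

\begin{Rem}
Of the highest weight structure we used only (HW2) and (\ref{eq:triang}). So the proof applies as it stands to categories
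without enough projectives, such as that of finite dimensional rational representations of $\GL_n$ in positive characteristic.
\end{Rem}

The axiom (HWC0) was used only in Lemma \ref{Lem:closed}. The following example shows that it cannot be omitted.

\begin{Ex}\label{Ex:counter}
Let $\mathcal{B}$ be the category of finite dimensional modules over the zigzag algebra with vertex set $\Z$. It has simples $S_i$, $i\in\Z$,
and the projective cover of $S_i$ has Loewy layers $S_i$, $S_{i-1}\oplus S_{i+1}$, $S_i$.
Let $M_i$ and $N_i$ be the indecomposable objects of class $[S_{i-1}]+[S_i]$ with heads $S_i$ and $S_{i-1}$, respectively.
The projective cover of $S_i$ is an extension of $M_i$ by $M_{i+1}$, and also of $N_{i+1}$ by $N_i$.

The category $\mathcal{B}\oplus\mathcal{B}$ is an $\slt$-categorification with $E(Y,Z):=(0,Y)$ and $F(Y,Z):=(Z,0)$. Take $\mathfrak{A}=\Z$,
$n_i=1$, $d_i(1)=2i$, and
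$$\Delta(\sigma_i(+)):=(M_i,0),\qquad \Delta(\sigma_i(-)):=(0,N_i),\qquad c(\sigma_i(\pm)):=\mp i.$$
Declare $\mu<\lambda$ when $c(\mu)>c(\lambda)$. Then (HW1)--(HW4) and (HWC1)--(HWC4) hold. However,
$\te L(\sigma_i(+))=(0,S_i)=L(\sigma_{i+1}(-))$, so the conclusion of Theorem \ref{Thm:main} fails.

If we take $\Delta(\sigma_i(-)):=(0,M_i)$, $c(\sigma_i(-)):=-i$ and $d_i(1)=0$ instead, we get a genuine highest weight categorification with the same standard classes.
These classes do not span the Grothendieck group, since the functional $[S_i]\mapsto(-1)^i$ kills every $[M_i]$.
\end{Ex}

\begin{thebibliography}{DVV}
\bibitem[A]{A} S. Ariki, {\it Proof of the modular branching rule for cyclotomic Hecke algebras}. J. Algebra 306 (2006), 290--300.
\bibitem[B]{B} P. Baumann, {\it The canonical basis and the quantum Frobenius morphism}. arXiv:1201.0303.
\bibitem[BD]{BD} P. Baumann, A. Demarais, {\it Mirkovi\'c--Vilonen basis in type $A_1$}. arXiv:2009.01278.
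\bibitem[BeK]{BeK} A. Berenstein, D. Kazhdan, {\it Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}. arXiv:math/0601391.
\bibitem[BK]{BK} J. Brundan, A. Kleshchev, {\it Representations of shifted Yangians and finite $W$-algebras}. Mem. Amer. Math. Soc. 196 (2008), no. 918.
\bibitem[CR]{CR} J. Chuang, R. Rouquier, {\it Derived equivalences for symmetric groups and $\slt$-categorification}. Ann. of Math. (2) 167 (2008), 245--298.
\bibitem[DVV]{DVV} O. Dudas, M. Varagnolo, E. Vasserot, {\it Categorical actions on unipotent representations I. Finite unitary groups}. arXiv:1509.03269.
\bibitem[FK]{FK} I. Frenkel, M. Khovanov, {\it Canonical bases in tensor products and graphical calculus for $U_q(\slt)$}. Duke Math. J. 87 (1997), 409--480.
\bibitem[K]{Kl} A. Kleshchev, {\it Branching rules for modular representations of symmetric groups, II}. J. Reine Angew. Math. 459 (1995), 163--212.
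\bibitem[L]{L} I. Losev, {\it Highest weight $\slt$-categorifications I: crystals}. arXiv:1201.4493.
\bibitem[LW]{LW} I. Losev, B. Webster, {\it On uniqueness of tensor products of irreducible categorifications}. arXiv:1303.1336.
\end{thebibliography}
\end{document}
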